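\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{Which Weights Give a Dissipation-Preserving Energy\\ for Time-Fractional Phase-Field Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Allen--Cahn and Cahn--Hilliard equations with a Caputo derivative of order $\alpha$, Quan, Tang and Yang showed that a weighted time average of the classical energy is nonincreasing if the weight obeys a monotonicity condition. In this work we determine all weights whose average is nonincreasing for every solution and every interface width. For the standard quartic potential in dimension $d\ge3$, they are exactly the weights for which one scalar kernel is positive definite, and we describe these weights by a factorization. The criterion is sufficient in every dimension. Its necessity rests on a universality theorem: up to scaling, each of the two equations approximates the energy curve of every smooth finite-dimensional Caputo gradient flow. As an application, the least mean time lag of a dissipative average is of exact order $(1-\alpha)^2$, whereas the monotonicity condition forces a lag of at least $1-\alpha$.
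\end{abstract}

{\bf AMS: } 35R11, 26A33, 74A50

\section{Introduction}

Fractional time derivatives describe relaxation with memory. In a gradient flow, the memory destroys the usual proof that the energy decreases, and one has to decide which quantity should take the place of the energy.

We study this question for the Allen--Cahn \cite{AC} and Cahn--Hilliard \cite{CH} models
\begin{equation}\label{eq:pf}
\partial_t^\alpha\phi=\gamma\,\mathcal G\mu,\qquad \mu=-\varepsilon^2\Delta\phi+\phi^3-\phi,
\end{equation}
on a periodic rectangular box $\Omega\subset\R^d$. Here $0<\alpha<1$, $\gamma,\varepsilon>0$, and $\mathcal G=-1$ or $\mathcal G=\Delta$, respectively. Throughout,
\[
\beta=1-\alpha,\qquad I^af(t)=\frac1{\Gamma(a)}\int_0^t(t-s)^{a-1}f(s)\dd s .
\]
The Caputo derivative is $\partial_t^\alpha y=I^\beta y'$. For continuous functions, $\partial_t^\alpha y=f$ means $y=y(0)+I^\alpha f$. By a \emph{solution} of \eqref{eq:pf} we mean one whose space derivatives of all orders are continuous on $\Omega\times[0,T]$. A \emph{weight} is a function $\omega\ge0$ on $(0,1)$ with integral one. The classical and the weighted energy are
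\begin{equation}
E(t)=\int_\Omega\Big(\frac{\varepsilon^2}2|\nabla\phi|^2+\frac14(1-\phi^2)^2\Big)\dd x,\qquad
E_\omega(t)=\int_0^1\omega(\theta)E(\theta t)\dd\theta .
\end{equation}

In \cite{TYZ}, Tang, Yu and Zhou proved that $E(t)\le E(0)$. In \cite{QTY}, Quan, Tang and Yang introduced $E_\omega$. They observed that it is nonincreasing whenever $w(\theta)=\theta\omega(\theta)$ satisfies
\begin{equation}\label{eq:Q}
Q_w(\psi):=\int_0^1w\,\psi\,I^\beta\psi\dd\theta\ge0\qquad\forall\,\psi\in C_c^\infty(0,1),
\end{equation}
that is, whenever the kernel $w(\max\{\theta,\eta\})|\theta-\eta|^{-\alpha}$ is positive definite. Their main theorem establishes this when
\begin{equation}\label{eq:QTY}
\omega(\theta)\,\theta^{1-\alpha}(1-\theta)^\alpha\ \text{ is nonincreasing.}
\end{equation}
In \cite{LQX}, Li, Quan and Xu proved well-posedness and gave a more general test for kernels. For positive weights their test still implies \eqref{eq:QTY}, see Remark \ref{rmk:LQX}. Decreasing functionals that involve the history of $\phi$ itself were constructed in \cite{FKW,QTWY}. In the negative direction, Fritz \cite{Fritz} recently found a semiconvex potential on $\R^2$ that increases along part of a Caputo gradient trajectory. These works do not say which weights are dissipative for \eqref{eq:pf}. In particular, \eqref{eq:Q} involves arbitrary test functions, and it might be far stronger than what the solutions of \eqref{eq:pf} require.

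The purpose of this work is to give a necessary and sufficient condition. For a function extended by zero to $\R$, let
\[
D_\pm f(\theta)=c_\beta\int_0^\infty\frac{f(\theta)-f(\theta\mp s)}{s^{1+\beta}}\dd s,\qquad c_\beta=\frac{\beta}{\Gamma(1-\beta)} .
\]
These are the left and right Riemann--Liouville derivatives of order $\beta$ in Marchaud's form \cite{SKM}. Let $\mathcal P$ be the set of positive functions in $C^1(0,1)\cap L^1(0,1)$. We call $w\in L^1(0,1)$ \emph{factorizable} if
\begin{equation}\label{eq:fact}
w=\frac gh,\qquad g,h\in\mathcal P,\qquad \frac{D_+h}{h}+\frac{D_-g}{g}\ge0\quad\text{on }(0,1).
\end{equation}
Our main result, Theorem \ref{thm:main}, states that for either model, any $\alpha$ and $\gamma$, and any box in dimension $d\ge3$, the following are equivalent:
\begin{itemize}
\item[(a)] $E_\omega$ is nonincreasing for every $\varepsilon>0$ and every solution;
\item[(b)] $w=\theta\omega$ satisfies \eqref{eq:Q};
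\item[(c)] $w=\theta\omega$ is a limit in $L^1(0,1)$ of factorizable functions.
\end{itemize}
The implications (b)$\Leftrightarrow$(c)$\Rightarrow$(a) hold in every dimension. We do not prove (a)$\Rightarrow$(b) for $d\le2$. Condition \eqref{eq:QTY} comes from the single pair $h=\theta^{-\alpha}$, $g=(1-\theta)^{-\alpha}$.

The difficult implication is (a)$\Rightarrow$(b), since only $\varepsilon$ and the initial datum may be chosen. We obtain it by approximating the energy curves of arbitrary finite-dimensional gradient flows. This is in the spirit of the realization theorems of Dancer and Pol\'a\v cik \cite{DP} and of Tao \cite{Tao}, but here both the nonlinearity and the domain are fixed.

Section \ref{sect2} proves the equivalence of (b) and (c). Section \ref{sect3} contains the universality theorem. The main theorem and new explicit weights are given in Section \ref{sect4}, and the least time lag is estimated in Section \ref{sect5}. The last section lists what remains open.

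\section{A factorization result for the kernel}\label{sect2}

We call a nonnegative $w\in L^1(0,1)$ \emph{accretive} if it satisfies \eqref{eq:Q}. Accretive functions form a closed convex cone in $L^1(0,1)$. By dominated convergence, \eqref{eq:Q} extends to all bounded measurable $\psi$. If $w/\theta\in L^1$, it extends to all measurable $\psi$ with $|\psi|\le C\theta^{\alpha-1}$, because $I^\beta\theta^{\alpha-1}$ is constant.

The arguments of this section adapt the classical link between nonnegative forms and positive supersolutions; see \cite{FS} for nonlocal ground state representations.

\begin{lemma}\label{lem:fact}
Every factorizable function is accretive.
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(0,1)$ and $v=I^\beta\psi$. Then $v$ is smooth, vanishes near $0$, and $\psi=D_+v$. For $0<r<t<1$, the arithmetic--geometric mean inequality and $w=g/h$ give
\[
2w(t)v(t)v(r)\le w(t)v(t)^2\frac{h(r)}{h(t)}+w(r)v(r)^2\frac{g(t)}{g(r)} .
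\]
Let $D_\pm^\delta$ denote $D_\pm$ with the integral restricted to $s>\delta$, and fix $b<1$. Multiply the inequality by $c_\beta(t-r)^{-1-\beta}$ and integrate over $r+\delta<t<b$. In the last term, enlarge the range of $t$ up to $1$. This yields
\[
\int_0^bw\,v\,D_+^\delta v\dd t\ge\frac12\int_0^bwv^2\Big(\frac{D_+^\delta h}h+\frac{D_-^\delta g}g\Big)\dd t .
\]
The truncated derivatives converge locally uniformly in $(0,1)$. Letting $\delta\to0$ and then $b\to1$, we obtain $Q_w(\psi)\ge0$.
\end{proof}

\begin{theorem}\label{thm:kernel}
A nonnegative $w\in L^1(0,1)$ is accretive if and only if it is an $L^1$ limit of factorizable functions.
\end{theorem}

\begin{proof}
One direction follows from Lemma \ref{lem:fact}. Conversely, let $w$ be accretive and extend it by zero. For $\tau>0$, take a smooth probability density $\varrho$ supported in $(\tau,2\tau)$, and put
\[
W(\theta)=\tau+\int w(\theta+r)\varrho(r)\dd r,\qquad J=(-\tau,2).
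\]
Then $W\to w$ in $L^1(0,1)$ as $\tau\to0$. It suffices to factorize $W$ on $(0,1)$.

If $v\in C_c^\infty(J)$ and $r>\tau$, then $v(\cdot-r)$ is supported in $(0,\infty)$, so
\[
\int_\R w(\theta+r)\,vD_+v\dd\theta=Q_w\big(D_+v(\cdot-r)\big)\ge0 .
\]
Since $D_\pm$ has symbol $(\pm i\xi)^\beta$, it follows that $\int WvD_+v\ge\tau\cos(\pi\beta/2)\,\|(-\Delta)^{\beta/4}v\|_{L^2}^2$. Let $\mathcal Lu=WD_+u+D_-(Wu)$. Its symmetric form is
\begin{equation}\label{eq:B}
\langle\mathcal Lu,v\rangle=c_\beta\iint_{s<t}W(t)\frac{(u(t)-u(s))(v(t)-v(s))}{(t-s)^{1+\beta}}\dd s\dd t+\int_\R(D_-W)\,uv\dd t .
\end{equation}
This form is bounded on the closure of $C_c^\infty(J)$ in $H^{\beta/2}(\R)$, and it is coercive there by the fractional Poincar\'e inequality. The Lax--Milgram theorem gives $h$ in this space with $\mathcal Lh=1$ in $J$.

By \eqref{eq:B}, the positive and negative parts of $h$ satisfy $\langle\mathcal Lh^+,h^-\rangle\le0$. Hence $0\le\int h^-\le-\langle\mathcal Lh^-,h^-\rangle$, and $h\ge0$. Up to an operator with smooth kernel, $\mathcal L$ is a pseudodifferential operator with principal symbol $2W\cos(\pi\beta/2)|\xi|^\beta$. It is elliptic, so $h\in C^\infty(J)$ by interior regularity. At a zero of $h$ in $J$ we would have $\mathcal Lh\le0$. Thus $h>0$ in $J$.

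With $g=Wh$, we get $D_+h/h+D_-g/g=1/g>0$ in $J$. Replacing $g$ and $h$ by zero outside $(0,1)$ can only increase $D_+h$ and $D_-g$ inside $(0,1)$. This proves \eqref{eq:fact} for $W$.
\end{proof}

\begin{remark}\label{rmk:QTY}
If $w$ is accretive, so is $w1_{(0,b)}$, since $Q_{w1_{(0,b)}}(\psi)=Q_w(\psi1_{(0,b)})$. By superposition, so is any integrable product of $w$ with a nonnegative nonincreasing function. As $D_+\theta^{-\alpha}=D_-(1-\theta)^{-\alpha}=0$, Lemma \ref{lem:fact} therefore recovers the criterion \eqref{eq:QTY}.
\end{remark}

\section{A result on attainable energy curves}\label{sect3}

In this section we fix $d\ge3$, $\Omega$, $\gamma$, $\alpha$ and one of the two models.

A function $e\in C[0,1]$ is \emph{attainable} if, for every $\sigma>0$ and all sufficiently small $\varepsilon$, there are a mean-zero solution with $|\phi|\le\sigma$ on some interval $[0,T]$ and constants $c>0$, $c'\in\R$ such that
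\[
\max_{0\le s\le1}|cE(Ts)+c'-e(s)|\le\sigma .
\]
Uniform limits of attainable functions are attainable.

Let $V$ be a smooth function on a finite-dimensional Euclidean space. A \emph{trajectory} of $V$ is a continuous solution of $\partial_t^\alpha x=-\nabla V(x)$ on some $[0,T]$. We call $V$ \emph{realizable} if $s\mapsto V(x(Ts))$ is attainable for every trajectory. Realizability is preserved by isometries and by adding constants. After a change of time scale, it is also preserved by dilations and by positive factors. Finally, it passes to any subspace to which $\nabla V$ is tangent.

We shall prove that every $V$ is realizable. We first realize one family of quartic potentials by resonant Fourier modes, and then produce all other potentials by eliminating fast variables. Both steps involve strongly unstable directions. These are controlled by the choice of initial value, as in the Lyapunov--Perron method of \cite{CDST}. We write $\mathcal E_{a,b}(z)=\sum_{j\ge0}z^j/\Gamma(aj+b)$ for the Mittag-Leffler function.

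\begin{lemma}\label{lem:scalar}
For each real $\lambda\ne0$ there is a linear operator $P_\lambda$ on $C[0,T]$, of norm at most $2/\alpha$, such that $y=P_\lambda f$ solves $\partial_t^\alpha y+\lambda y=\lambda f$. Moreover, $P_\lambda f\to f$ as $|\lambda|\to\infty$, uniformly for $f$ in compact subsets of $C[0,T]$.
\end{lemma}

\begin{proof}
Put $\chi_+(t)=\mathcal E_{\alpha,1}(-t^\alpha)$ and $\chi_-(t)=e^t/\alpha-\mathcal E_{\alpha,1}(t^\alpha)$. Inversion of the Laplace transforms $s^{\alpha-1}/(s^\alpha\pm1)$ gives the standard formulas
\[
\chi_\pm(t)=\frac{\sin\pi\alpha}\pi\int_0^\infty\frac{e^{-rt}r^{\alpha-1}\dd r}{r^{2\alpha}\pm2r^\alpha\cos\pi\alpha+1}.
\]
Thus $\chi_\pm$ decrease to zero, with $\chi_+(0)=1$ and $\chi_-(0)=1/\alpha-1$.

Extend $f$ by $f(T)$ and rescale time by $|\lambda|^{1/\alpha}$, so that $\lambda=\pm1$. Choose $y(0)=f(0)$ if $\lambda=1$, and $y(0)=\int_0^\infty e^{-s}f(s)\dd s$ if $\lambda=-1$. Variation of constants gives, respectively,
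\begin{align*}
y(t)&=\chi_+(t)f(0)-\int_0^t\chi_+'(t-s)f(s)\dd s,\\
y(t)&=\frac1\alpha\int_t^\infty e^{t-s}f(s)\dd s-\chi_-(t)\int_0^\infty e^{-s}f(s)\dd s+\int_0^t\chi_-'(t-s)f(s)\dd s .
\end{align*}
In both cases $y(t)$ is the integral of $f$ against a signed measure of mass one and total variation at most $2/\alpha$. Its variation on $\{|s-t|>R\}$ tends to zero as $R\to\infty$, uniformly in $t$. Scaling back and using equicontinuity proves the lemma.
\end{proof}

Next we construct the frequencies. The idea of designing a finite set with prescribed resonances comes from \cite{CKSTT}, and part (iii) below is an elementary analogue of the separation of resonant sites in \cite{Bourgain}. Fix $n\ge2$ and $N=\binom n2$. Denote a basis of $\Z^{n+N}$ by $\mathsf z_i$ $(1\le i\le n)$ and $\mathsf p_{ij}$ $(i<j)$, and set
\[
\mathsf q_{ij}=\mathsf z_i+\mathsf z_j-\mathsf p_{ij},\qquad
\mathsf K=\{\pm\mathsf z_i,\pm\mathsf p_{ij},\pm\mathsf q_{ij}\},\qquad
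\mathsf D=(\mathsf K+\mathsf K)\setminus\{0\}.
\]

\begin{lemma}[A resonant set of frequencies]\label{lem:freq}
\leavevmode
\begin{itemize}
\item[\rm(i)] Four elements of $\mathsf K$ with sum zero either form two opposite pairs, or are $\pm(\mathsf z_i,\mathsf z_j,-\mathsf p_{ij},-\mathsf q_{ij})$ up to order.
\item[\rm(ii)] There is an injective homomorphism $k^0:\Z^{n+N}\to\R^3$ such that $|k^0(\mathsf n)|=1$ exactly when $\mathsf n\in\mathsf K$.
\item[\rm(iii)] There are $N_0$ and $\sigma_0>0$ with the following property. For every homomorphism $k$ close enough to $k^0$ on the basis, each subset of $\{\xi\in\R^3:||\xi|^2-1|\le\sigma_0\}$ that is connected by steps in $k(\mathsf D)$ has at most $N_0$ points.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The $\mathsf p_{ij}$ coordinate of the sum vanishes. So the elements $\pm\mathsf p_{ij},\pm\mathsf q_{ij}$ that occur can be grouped in pairs with sum $0$ or $\pm(\mathsf z_i+\mathsf z_j)$. A pair with sum $\mathsf z_i+\mathsf z_j$ is $(\mathsf p_{ij},\mathsf q_{ij})$. It can be cancelled only by $(-\mathsf z_i,-\mathsf z_j)$ or by $(-\mathsf p_{ij},-\mathsf q_{ij})$. This gives (i).

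(ii) Consider unit vectors $k_1,\dots,k_n\in\R^3$ with $k_i\ne\pm k_j$, together with vectors $r_{ij}\perp k_i+k_j$ of length $|k_i-k_j|/2$. These configurations form a connected real-analytic manifold. Define
\[
k(\mathsf z_i)=k_i,\qquad k(\mathsf p_{ij})=\tfrac12(k_i+k_j)+r_{ij},\qquad\text{so that}\quad k(\mathsf q_{ij})=\tfrac12(k_i+k_j)-r_{ij}.
\]
All these vectors have length one. For a given $\mathsf n$ we have $k(\mathsf n)=\sum c_lk_l+\sum m_{ij}r_{ij}$, with fixed coefficients that determine $\mathsf n$. Suppose that $|k(\mathsf n)|^2$ is constant on the manifold.

If two coefficients $m_{ij},m_{i'j'}$ were nonzero, reversing $r_{ij}$ and $r_{i'j'}$ separately would give $r_{ij}\cdot r_{i'j'}\equiv0$. This is impossible, since two planes through the origin of $\R^3$ share a line. If exactly one coefficient $m=m_{ij}$ is nonzero, then $\sum c_lk_l$ is always parallel to $k_i+k_j$. Hence $c_i=c_j$, the other $c_l$ vanish, and
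\[
|k(\mathsf n)|^2=2c_i^2(1+k_i\cdot k_j)+\tfrac12m^2(1-k_i\cdot k_j).
\]
This forces $c_i=\pm m/2$. If all $m_{ij}$ vanish, at most one $c_l$ is nonzero.

In every case $\mathsf n$ is an integer multiple of an element of $\mathsf K$. So for $\mathsf n\notin\mathsf K\cup\{0\}$, the condition $|k(\mathsf n)|^2\in\{0,1\}$ defines a null set. Choose $k^0$ outside these countably many sets.

(iii) Consider first the unit sphere and $k=k^0$. If $\xi$ and $\xi+a$ lie on the sphere, then $2\xi\cdot a=-|a|^2$. Distinct nonzero vectors $a$ give distinct planes, and two distinct planes share at most two points of the sphere. Hence at most $|\mathsf D|^2$ points of the sphere have two or more neighbours on it. In a connected set of at least three points, every point is such a point or is adjacent to one. So connected sets have at most $N_0=|\mathsf D|^2(|\mathsf D|+1)$ points.

If (iii) failed for this $N_0$, there would be $k\to k^0$ and connected sets $\{\xi+k(\mathsf n_l)\}_{l=0}^{N_0}$ approaching the sphere, with $\mathsf n_0=0$ and the $\mathsf n_l$ distinct and connected by steps in $\mathsf D$. Along a subsequence the $\mathsf n_l$ are fixed and $\xi$ converges. Since $k^0$ is injective, the limit is a connected set of $N_0+1$ points on the sphere, a contradiction.
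\end{proof}

Let $\nu$ run over the elements $\mathsf z_i,\mathsf p_{ij},\mathsf q_{ij}$. To each we attach a real variable $a_\nu$, also written $z_i,p_{ij},q_{ij}$.

\begin{lemma}\label{lem:res}
For arbitrary real numbers $b_\nu$, the following potential is realizable:
\begin{equation}\label{eq:U}
U(a)=\frac34|a|^4-\frac38\sum_\nu a_\nu^4+3\sum_{i<j}z_iz_jp_{ij}q_{ij}+\frac12\sum_\nu b_\nu a_\nu^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix a trajectory $a(t)$ of $U$ on $[0,T]$. All limits below are taken as $\varepsilon\to0$, and all constants are independent of $\varepsilon$.

{\it\underline{Step 1: an approximate solution.}}
We use functions of the first three space variables, whose periods are $L_1,L_2,L_3$. Put $\delta=\varepsilon^{1/4}$ and
\[
\Lambda=\{2\pi\varepsilon(j_1/L_1,j_2/L_2,j_3/L_3):\ j\in\Z^3,\ j_1\text{ odd}\}.
\]
This set is symmetric, is closed under sums of three elements, and omits $0$. For $k\in\Lambda$ let $\lambda_k=(|k|^2-1)/\delta^2$. Let $m_k=1$ for Allen--Cahn and $m_k=|k|^2$ for Cahn--Hilliard. For $u=\sum_{k\in\Lambda}u_k(t)e^{ik\cdot x/\varepsilon}$ with real $u_k\in C[0,T]$, define
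\[
\|u\|=\sum_k e^{|k|}\|u_k\|_\infty,\qquad \|u\|_*=\sum_k e^{|k|}(1+|\lambda_k|)\|u_k\|_\infty .
\]
Then $\|u_1u_2u_3\|\le\|u_1\|\|u_2\|\|u_3\|$ for any three such functions. We write $Lu=f$ if $m_k^{-1}\partial_t^\alpha u_k+\lambda_ku_k=f_k$ for every $k$, with no initial condition imposed. This relation is closed under convergence in $\|\cdot\|$.

Suppose that $u$ is even in $x$, has finite norm, and satisfies
\begin{equation}\label{eq:u}
Lu+u^3=0 .
\end{equation}
Let $\tau^{-\alpha}=\gamma\delta^2$ for Allen--Cahn and $\tau^{-\alpha}=\gamma\delta^2/\varepsilon^2$ for Cahn--Hilliard. Then $\phi(x,t)=\delta u(x,t/\tau)$ is a real mean-zero solution of \eqref{eq:pf}. With $\langle\cdot\rangle$ the spatial mean,
\begin{equation}\label{eq:Eu}
E(\tau t)=\frac{|\Omega|}4+\delta^4|\Omega|\,\mathcal H(u(t)),\qquad \mathcal H(u)=\frac12\sum_k\lambda_ku_k^2+\frac14\langle u^4\rangle .
\end{equation}

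The map $k\mapsto(|k(\nu)|^2)_\nu$ on homomorphisms is a submersion at $k^0$. Indeed, one can first vary the lengths $|k(\mathsf z_i)|$. Then $k(\mathsf p_{ij})$ controls $|k(\mathsf p_{ij})|$ and $|k(\mathsf q_{ij})|$ independently, because these two vectors are not parallel. So there is a homomorphism tending to $k^0$ with $|k(\nu)|^2=1+\delta^2b_\nu$. Round the images of the basis to nearest points of $\Lambda$. This gives $k^\varepsilon\to k^0$ with $k^\varepsilon(\mathsf K)\subset\Lambda$ and $\lambda_{k^\varepsilon(\nu)}=b_\nu+O(\varepsilon^{1/2})$. For small $\varepsilon$, the map $k^\varepsilon$ is injective on sums of at most four elements of $\mathsf K$. Set
\[
\bar u=\sqrt2\sum_\nu a_\nu(t)\cos\big(k^\varepsilon(\nu)\cdot x/\varepsilon\big).
\]
By Lemma \ref{lem:freq}(i),
\[
\langle\bar u^4\rangle=3|a|^4-\frac32\sum_\nu a_\nu^4+12\sum_{i<j}z_iz_jp_{ij}q_{ij}.
\]
Thus $\mathcal H(\bar u)\to U(a)$ uniformly. Write $L\bar u+\bar u^3=r'+r''$, where $r'$ collects the frequencies in $k^\varepsilon(\mathsf K)$. There $m_k\to1$, so the equation for $a$ gives $\|r'\|\to0$. Also $\|r''\|\le C$. By Lemma \ref{lem:freq}(ii), $r''$ is supported where $|\lambda_k|\ge c\delta^{-2}$.

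{\it\underline{Step 2: a right inverse for the linearization.}}
Let $B\rho=3\bar u^2\rho$, with operator norm at most $C_B$. We construct a linear map $R$ such that
\begin{equation}\label{eq:R}
(L+B)Rf=f,\qquad\|Rf\|_*\le C\|f\| .
\end{equation}
The numbers $\lambda_k$ need not have a uniform gap, and Lemma \ref{lem:freq}(iii) will replace one.

If $f$ is supported in $\{|\lambda_k|\ge M\}$ with $M\ge1$, put $(Gf)_k=\lambda_k^{-1}P_{m_k\lambda_k}f_k$. By Lemma \ref{lem:scalar},
\begin{equation}\label{eq:G}
LGf=f,\qquad\|Gf\|\le\frac2{\alpha M}\|f\|,\qquad\|Gf\|_*\le\frac4\alpha\|f\| .
\end{equation}
Now let $Z\subset\{|\lambda_k|\le M\}$ have at most $N_0$ points, let $\Pi_Z$ be the projection on these frequencies, and let $f=\Pi_Zf$. The linear Volterra system
\begin{equation}\label{eq:Z}
(L+\Pi_ZB)\rho=f,\qquad\rho=\Pi_Z\rho,\qquad\rho(0)=0
\end{equation}
has bounded dimension and, for small $\varepsilon$, bounded coefficients. Its solution therefore satisfies $\|\rho\|_*\le C(M)\|f\|$. Choose $1\le M_1\le\dots\le M_{N_0+1}$ successively so that
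\[
\frac{2C_B}{\alpha M_1}\le\frac12,\qquad\frac{2C_B^2\,C(M_j)}{\alpha M_{j+1}}\le\frac12 .
\]
Take $\varepsilon$ so small that $M_{N_0+1}\delta^2\le\sigma_0$.

We define an approximate inverse $R_0$ on functions $f$ with a single frequency $k$. If $|\lambda_k|>M_1$, put $R_0f=Gf$. Then $(L+B)R_0f-f=BGf$ has norm at most $\|f\|/2$.

If $|\lambda_k|\le M_1$, let $Z_j$ be the component of $k$ in $\{k'\in\Lambda:|\lambda_{k'}|\le M_j\}$, with steps in $k^\varepsilon(\mathsf D)$. These $N_0+1$ nested sets each have between $1$ and $N_0$ points. Hence $Z_j=Z_{j+1}=:Z$ for some $j\le N_0$. Solve \eqref{eq:Z} on this $Z$. Since $B$ couples a frequency only to itself and its neighbours, $f'=(1-\Pi_Z)B\rho$ is supported in $\{|\lambda_{k'}|>M_{j+1}\}$. Put $R_0f=\rho-Gf'$. Then $(L+B)R_0f-f=-BGf'$, which again has norm at most $\|f\|/2$.

The norm is a sum over frequencies. So $R_0$ extends to all $f$, with $\|R_0f\|_*\le C\|f\|$ and $\|(L+B)R_0f-f\|\le\|f\|/2$. A Neumann series gives \eqref{eq:R}. Since $L$ and $B$ commute with the reflection $x\mapsto-x$, we may average $R$ with its reflection. Then $R$ preserves evenness, as does $G$.

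{\it\underline{Step 3: an exact solution.}}
By \eqref{eq:G} and \eqref{eq:R}, $u=\bar u+\rho$ solves \eqref{eq:u} if
\[
\rho=-Gr''-R\big(r'-BGr''+3\bar u\rho^2+\rho^3\big).
\]
We have $\|r'\|+\|Gr''\|\to0$. So the right-hand side is a contraction on a small ball of even functions, and its fixed point satisfies $\|\rho\|\to0$. The same equation gives $\|\rho\|_*\le C$. As $\lambda_k$ is bounded on $k^\varepsilon(\mathsf K)$,
\[
|\mathcal H(u)-\mathcal H(\bar u)|\le C\|\rho\|+\|\rho\|_*\|\rho\|\to0 .
\]
Also $|\phi|\le C\delta\to0$. By \eqref{eq:Eu}, the function $U(a(Ts))$ is attainable.
\end{proof}

\begin{lemma}[Elimination of fast variables]\label{lem:elim}
Let $V_\eta$ be realizable on $\R^l\times\R^{l'}$ for small $\eta>0$, where $l'\ge0$. Suppose that, in $C^1_{\rm loc}$ as $\eta\to0$,
\[
W_\eta(x,Y):=V_\eta(x,\eta Y)\to W(x,Y)=W_0(x)+W_1(x)\cdot Y+\tfrac12AY\cdot Y ,
\]
with $W_0,W_1$ smooth and $A$ symmetric and invertible. Put $Y_*(x)=-A^{-1}W_1(x)$. Then the critical value $V(x)=W(x,Y_*(x))$ is realizable.
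\end{lemma}

\begin{proof}
We may assume that $A=\operatorname{diag}(A_i)$, and we use the maximum norm for $Y$. Let $\bar x$ be a trajectory of $V$. Let $\pi$ be the nearest-point projection onto a closed ball $\mathbb B$ whose interior contains $\bar x$. Put $\mathbf P_\eta=\operatorname{diag}(P_{A_i/\eta^2})$ and consider
\begin{equation}\label{eq:fp}
x=\bar x(0)-I^\alpha\nabla_xW_\eta(\pi x,Y),\qquad
Y=\mathbf P_\eta\big[Y-A^{-1}\nabla_YW_\eta(\pi x,Y)\big]
\end{equation}
on the set of continuous pairs with $\|Y\|_\infty\le1+\frac2\alpha\max_{\mathbb B}|Y_*|$. On this set the bracket equals $Y_*(\pi x)+o(1)$ uniformly. So for small $\eta$ the right-hand sides define a continuous map of the set into itself. For fixed $\eta$ its range is relatively compact, since each component is a bounded constant plus $I^\alpha$ of a bounded function. Schauder's theorem gives a solution $(x_\eta,Y_\eta)$ of \eqref{eq:fp}.

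The family $x_\eta$ is bounded and equicontinuous. By Lemma \ref{lem:scalar}, $Y_\eta-Y_*(\pi x_\eta)\to0$ uniformly. Every limit point of $x_\eta$ thus solves $x=\bar x(0)-I^\alpha\nabla V(\pi x)$. This equation has a Lipschitz nonlinearity, so its only solution is $\bar x$. Hence $x_\eta\to\bar x$, and $\pi x_\eta=x_\eta$ for small $\eta$.

Now \eqref{eq:fp} gives $\partial_t^\alpha x_\eta=-\nabla_xW_\eta$ and $\eta^2\partial_t^\alpha Y_\eta=-\nabla_YW_\eta$. In other words, $(x_\eta,\eta Y_\eta)$ is a trajectory of $V_\eta$. Its energy converges uniformly to $V(\bar x)$.
\end{proof}

\begin{theorem}\label{thm:univ}
Every smooth function on a finite-dimensional Euclidean space is realizable.
\end{theorem}

\begin{proof}
{\it\underline{Step 1: arbitrary quadratic terms.}}
Let $H$ be a subspace of $\{z\in\R^n:\sum z_i=0\}$, and let $\Theta_1$ be any quadratic form on $\R^n$. We claim that
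\begin{equation}\label{eq:quartic}
\Theta_1(x)+A_n|x|^4-10\sum_ix_i^4,\qquad A_n=8-\frac4{4N-1}>5,
\end{equation}
is realizable on $H$.

Take $b_{\mathsf p_{ij}}=b_{\mathsf q_{ij}}$ in \eqref{eq:U}, restrict to the invariant subspace $p_{ij}=q_{ij}=y_{ij}/\sqrt2$, and multiply by $16/3$. With
\[
\Phi(z,\tau)=4\Big(|z|^2+\sum\tau_{ij}\Big)^2-2\sum z_i^4-\sum\tau_{ij}^2+8\sum z_iz_j\tau_{ij},
\]
the result is $\Phi(z,(y_{ij}^2))$ plus an arbitrary combination of the $z_i^2$ and $y_{ij}^2$. Therefore, if $\Theta$ is a quadratic form in which $z_iz_j$ has coefficient $8J_{ij}$ for $i<j$, then
\[
\Phi\big(z,(y_{ij}^2-J_{ij})\big)+\Theta(z)
\]
is a realizable function of $(z,y)$.

Take $\Theta=\eta^{-2}\Theta_0+\Theta_1$ with $\Theta_0(z)=\operatorname{dist}(z,H)^2+2(\sum z_i)^2$. The form $\Theta_0$ has kernel $H$ and positive off-diagonal coefficients. So $2\eta\sqrt{J_{ij}}\to c_{ij}>0$. Substitute $z=x+\eta Y_0$ with $x\in H$, $Y_0\in H^\perp$, and $y_{ij}=\sqrt{J_{ij}}+\eta Y_{ij}$. The potential converges to
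\[
\Phi\big(x,(c_{ij}Y_{ij})\big)+\Theta_0(Y_0)+\Theta_1(x).
\]
The Hessian of $\Phi$ in $\tau$ is $8\mathbf 1\mathbf 1^{\rm T}-2I$, which is invertible, so Lemma \ref{lem:elim} applies. To find the critical value, put $\tau_{ij}=4x_ix_j+s_{ij}$. Since $\sum x_i=0$,
\[
\Phi=4\Big(\sum s_{ij}-|x|^2\Big)^2-\sum s_{ij}^2+8|x|^4-10\sum x_i^4 .
\]
The critical point is $s_{ij}=4|x|^2/(4N-1)$, and this gives \eqref{eq:quartic}.

{\it\underline{Step 2: cubic polynomials.}}
Let $f=f_1+f_2+f_3$ on $\R^l$, with $f_j$ homogeneous of degree $j$. There are linear forms $\xi_1,\dots,\xi_m$ and $c>0$ such that
\[
\sum\xi_i=0,\qquad\sum\xi_i(\zeta)^2=c^2|\zeta|^2,\qquad-80\sum\xi_i^3=f_3 .
\]
Indeed, every cubic form is a sum of cubes of linear forms, so triples $(2\xi,-\xi,-\xi)$ give the first and third identities. Adding pairs $(\xi,-\xi)$ then gives the second, for large $c$.

Take $n=2m$ and $H=\{(v,-v):v_i=s+\xi_i(\zeta),\ s\in\R,\ \zeta\in\R^l\}$. On $H$ we have $|x|^2=2ms^2+2c^2|\zeta|^2$ and
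\[
A_n|x|^4-10\sum x_i^4=\kappa s^4+\kappa's^2|\zeta|^2+sf_3(\zeta)+f_4(\zeta).
\]
Here $\kappa=4m(A_nm-5)>0$, $\kappa'$ is a constant, and $f_4$ is a quartic form. Choose
\[
\Theta_1=-2\kappa s^2-\kappa'|\zeta|^2+\eta^2f_2(\zeta)+\eta^4sf_1(\zeta),
\]
and put $\zeta=\eta^2X$ and $s=1+\eta^3cY/\sqrt m$. Up to a translation and a common dilation, $(X,\eta Y)$ are Euclidean coordinates on $H$. After adding $\kappa$ and dividing by $\eta^6$, the potential \eqref{eq:quartic} becomes
\[
\kappa\frac{(s^2-1)^2}{\eta^6}+\kappa'\frac{s^2-1}{\eta^2}|X|^2+sf_3(X)+\eta^2f_4(X)+f_2(X)+sf_1(X).
\]
This tends to $4\kappa c^2Y^2/m+f(X)$. By Lemma \ref{lem:elim}, $f$ is realizable.

{\it\underline{Step 3: all smooth functions.}}
We treat polynomials by induction on the degree. Write a polynomial of degree $r\ge4$ as $f=f_0+\sum_jF_jF_j'$, with polynomials $f_0,F_j,F_j'$ such that $\deg f_0<r$, $\deg F_j=2$ and $\deg F_j'=r-2$. The polynomial
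\[
V_\eta(x,y,y')=f_0(x)+\sum_j\big(\eta^{-1}y_jF_j(x)+\eta^{-1}y_j'F_j'(x)-\eta^{-2}y_jy_j'\big)
\]
has degree less than $r$, so it is realizable. The critical value in Lemma \ref{lem:elim} is $f$. Thus all polynomials are realizable. They are dense in $C^1_{\rm loc}$, and the case $l'=0$ of Lemma \ref{lem:elim} finishes the proof.
\end{proof}

\section{All dissipation-preserving weights}\label{sect4}

We first justify the energy identity used in \cite{QTY} for our class of solutions, in any dimension. For $d\le3$, related regularity estimates are proved in \cite{LQX}.

\begin{lemma}\label{lem:reg}
Every solution is absolutely continuous in $L^2(\Omega)$, with $\|\phi'(t)\|_{L^2}\le Ct^{\alpha-1}$. The energy is absolutely continuous, and for almost every $t$,
\begin{equation}\label{eq:Eprime}
E'=-(\psi,I^\beta\psi)_{L^2},\qquad\psi=(-\gamma\mathcal G)^{-1/2}\phi' .
\end{equation}
\end{lemma}

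\begin{proof}
For $1/2<r<1$, the difference $z(t)=\phi(t)-\phi(rt)$ vanishes at $t=0$ and solves
\[
\partial_t^\alpha z+\gamma\varepsilon^2\mathcal G\Delta z=\gamma\mathcal G(cz)+(1-r^\alpha)\gamma\mathcal G\mu(rt),
\]
where $c(x,t)$ and $\mathcal G\mu$ are bounded uniformly in $r$. We use the bound $|\mathcal E_{\alpha,\alpha}(-y)|\le C/(1+y)$ for $y\ge0$ \cite{Podlubny}. It shows that $t^{\alpha-1}\mathcal G\,\mathcal E_{\alpha,\alpha}(-\gamma\varepsilon^2t^\alpha\mathcal G\Delta)$ has norm at most $Ct^{\alpha/2-1}$ on $L^2$. Variation of constants gives
\[
\|z(t)\|_{L^2}\le C(1-r)t^\alpha+C\int_0^t(t-s)^{\alpha/2-1}\|z(s)\|_{L^2}\dd s .
\]
Iterating this inequality yields $\|z(t)\|_{L^2}\le C(1-r)t^\alpha$, which proves the first assertion. Consequently $I^\beta\phi'=\gamma\mathcal G\mu$. Moreover,
\[
E(t)-E(s)=\tfrac12\big(\mu(t)+\mu(s),\phi(t)-\phi(s)\big)_{L^2}+O\big(\|\phi(t)-\phi(s)\|_{L^2}^2\big).
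\]
So $E$ is absolutely continuous and $E'=(\mu,\phi')_{L^2}$. This is \eqref{eq:Eprime}, since $\phi'$ has mean zero in the Cahn--Hilliard case.
\end{proof}

\begin{theorem}\label{thm:main}
Fix $\alpha\in(0,1)$, $\gamma>0$, a periodic box $\Omega\subset\R^d$, and either of the models \eqref{eq:pf}. For a weight $\omega$, consider the statements:
\begin{itemize}
\item[\rm(a)] $E_\omega$ is nonincreasing for every $\varepsilon>0$ and every solution;
\item[\rm(b)] $\theta\omega$ is accretive;
\item[\rm(c)] $\theta\omega$ is an $L^1$ limit of factorizable functions.
\end{itemize}
Then {\rm(b)}$\Leftrightarrow${\rm(c)}$\Rightarrow${\rm(a)}. If $d\ge3$, all three are equivalent. More precisely, if $d\ge3$, {\rm(b)} fails and $\sigma>0$, then for every sufficiently small $\varepsilon$ there is a mean-zero solution with $|\phi|\le\sigma$ and $E_\omega(t_1)<E_\omega(t_2)$ for some $t_1<t_2$.
\end{theorem}

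\begin{proof}
Put $w=\theta\omega$. The equivalence of (b) and (c) is Theorem \ref{thm:kernel}.

Assume (b). Let $\psi_j$ be the coordinates of the function $\psi$ in \eqref{eq:Eprime} in a real orthonormal basis of $L^2(\Omega)$. We have $|\psi_j(t)|\le Ct^{\alpha-1}$ and $\sum_j|\psi_jI^\beta\psi_j|\le Ct^{\alpha-1}$. For $t_1<t_2$, Fubini's theorem therefore gives
\[
E_\omega(t_2)-E_\omega(t_1)=\int_{t_1}^{t_2}\!\int_0^1w(\theta)E'(\theta t)\dd\theta\dd t
=-\int_{t_1}^{t_2}t^\beta\sum_jQ_w\big(\psi_j(t\,\cdot)\big)\dd t\le0 .
\]

Now let $d\ge3$, and suppose that $Q_w(\psi)<0$ for some $\psi\in C_c^\infty(0,1)$. For $t\ge0$ put
\[
X(t)=\int_0^t\psi\dd s,\qquad v=I^\beta\psi=\partial_t^\alpha X,\qquad e(t)=-\int_0^tv\psi\dd s .
\]
To show that $e$ is attainable, we use a potential with a small clock variable, following the construction of Fritz \cite{Fritz} for $\alpha=1/2$. For $f\in\{X,v,e\}$, let $\tilde f(s)=f(s^{1/\alpha})$ if $s>0$, and $\tilde f(s)=0$ otherwise. These functions are smooth because $f$ vanishes near $0$, and $\tilde e'=-\tilde v\tilde X'$. Define
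\[
V_\eta(x,y)=\tilde e(y/\eta)-\tilde v(y/\eta)\big(x-\tilde X(y/\eta)\big)-\eta\,\Gamma(1+\alpha)\,y .
\]
Along the curve $(X(t),\eta t^\alpha)$ we have $-\nabla V_\eta=(v,\eta\Gamma(1+\alpha))$. So this curve is a trajectory of $V_\eta$, and its energy is $e(t)-\eta^2\Gamma(1+\alpha)t^\alpha$. Applying Theorem \ref{thm:univ} and letting $\eta\to0$, we see that $e|_{[0,1]}$ is attainable.

The average $e_\omega(t)=\int_0^1\omega(\theta)e(\theta t)\dd\theta$ satisfies $e_\omega'(1)=-Q_w(\psi)>0$. Hence $e_\omega(s)<e_\omega(1)$ for some $s\in(0,1)$. This strict inequality persists for all curves uniformly close to $e$. Thus $E_\omega(Ts)<E_\omega(T)$ for the approximating solutions.
\end{proof}

\begin{corollary}\label{cor}
After normalization, the following weights make $E_\omega$ nonincreasing for both models in every dimension:
\begin{itemize}
\item[\rm(i)] for any $f\in\mathcal P$ for which it is integrable,
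\[
\omega(\theta)=\frac1{\theta\,(1-\theta)^\alpha\,I^\beta f(\theta)};
\]
\item[\rm(ii)] for any $\lambda\in\R$,
\[
\omega(\theta)=\frac1{\theta^{1-\alpha}(1-\theta)^\alpha}\cdot\frac{\mathcal E_{\beta,\beta}\big(-\lambda(1-\theta)^\beta\big)}{\mathcal E_{\beta,\beta}(\lambda\theta^\beta)} .
\]
\end{itemize}
The weight in {\rm(ii)} violates \eqref{eq:QTY} for every $\lambda\ne0$.
\end{corollary}

\begin{proof}
For (i), take $g=(1-\theta)^{-\alpha}$ and $h=I^\beta f$, so that $D_-g=0$ and $D_+h=f$. For (ii), take
\[
h=\theta^{-\alpha}\mathcal E_{\beta,\beta}(\lambda\theta^\beta),\qquad g=(1-\theta)^{-\alpha}\mathcal E_{\beta,\beta}\big(-\lambda(1-\theta)^\beta\big).
\]
The function $\mathcal E_{\beta,\beta}$ is positive on $\R$; on the negative axis this follows from the formula for $\chi_+$ with $\beta$ in place of $\alpha$. Termwise differentiation gives $D_+h=\lambda h$ and $D_-g=-\lambda g$, so \eqref{eq:fact} holds. The derivative of the second factor in (ii) tends to $+\infty$ at $\theta=1$ if $\lambda>0$, and at $\theta=0$ if $\lambda<0$.
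\end{proof}

\begin{remark}\label{rmk:LQX}
For $\lambda\ne0$, these weights also fail the test of \cite{LQX}. That test asks that $K(x,y)=w(x)(x-y)^{-\alpha}$, $y<x$, be a pointwise limit of nonnegative kernels which, after multiplication by positive factors $\varphi(x)\varphi(y)$, are in particular nonincreasing in $x$ and nondecreasing in $y$. Multiplying the two monotonicity inequalities cancels $\varphi$ and gives
\[
K(t,y)K(x,s)\le K(s,y)K(x,t),\qquad y<s<t<x .
\]
If $w>0$, we may cancel $w(x)$ and let $y\to0$, $x\to1$. The result is \eqref{eq:QTY}.
\end{remark}

\section{Time lag of the weighted energy}\label{sect5}

A substitute for $E(t)$ should sample the energy close to the present time. A natural measure of this is the mean relative lag
\[
\ell(\omega)=\int_0^1(1-\theta)\,\omega(\theta)\dd\theta .
\]
The Beta weight, proportional to $\theta^{\alpha-1}(1-\theta)^{-\alpha}$, has lag $1-\alpha$. By Chebyshev's integral inequality, every weight satisfying \eqref{eq:QTY} has lag at least $1-\alpha$. Let $\ell_\alpha$ be the infimum of $\ell(\omega)$ over all weights with $\theta\omega$ accretive. For $d\ge3$, these are all the dissipation-preserving weights.

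\begin{theorem}\label{thm:lag}
For every $\alpha\in(0,1)$, we have $\frac15(1-\alpha)^2\le\ell_\alpha\le20(1-\alpha)^2$.
\end{theorem}

\begin{proof}
Write $x=1-\theta$. For the lower bound, take $v=x+\beta/2$ and
\[
\psi=D_+v=\frac{\theta^{\alpha-1}}{\Gamma(1+\alpha)}\Big(x-\beta+\frac{\alpha\beta}2\Big)\le\frac{\theta^{\alpha-1}}{\Gamma(1+\alpha)}\Big(x-\frac\beta2\Big).
\]
Since $I^\beta\psi=v>0$, $x^2\le x$ and $\theta\le\theta^\alpha\le1$,
\[
0\le\Gamma(1+\alpha)Q_{\theta\omega}(\psi)\le\int_0^1\omega\,\theta^\alpha\Big(x^2-\frac{\beta^2}4\Big)\dd\theta\le\ell(\omega)-\frac{\beta^2}4\big(1-\ell(\omega)\big).
\]
Thus $\ell(\omega)\ge\beta^2/(4+\beta^2)\ge\beta^2/5$.

For the upper bound, the Beta weight suffices if $\beta\ge1/20$. If $\beta<1/20$, we use Corollary \ref{cor}(i) with $f=(x/\theta)^{1/2}$. Since $f$ decreases, $h=I^\beta f\ge\theta^\beta f/\Gamma(1+\beta)$. Also $h$ is bounded below near $\theta=1$. So $x^{-\alpha}/(\theta h)$ is integrable, and
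\[
\int_0^1x\,\frac{x^{-\alpha}}{\theta h}\dd\theta\le\Gamma(1+\beta)\int_0^1x^{\beta-1/2}\theta^{-\beta-1/2}\dd\theta=\frac{\pi\Gamma(1+\beta)}{\cos\pi\beta}.
\]
On the other hand, the semigroup property of $I^\beta$ gives
\[
\int_0^1x^{-\alpha}h\dd\theta=\frac{\Gamma(\beta)}{\Gamma(2\beta)}\int_0^1x^{2\beta-1/2}\theta^{-1/2}\dd\theta\le\frac{2\pi\Gamma(1+\beta)}{\Gamma(1+2\beta)}.
\]
Since $\int_0^1x^{-\alpha}\dd\theta=1/\beta$, the Cauchy--Schwarz inequality yields
\[
\int_0^1\frac{x^{-\alpha}}{\theta h}\dd\theta\ge\int_0^1\frac{x^{-\alpha}}{h}\dd\theta\ge\frac{\Gamma(1+2\beta)}{2\pi\beta^2\Gamma(1+\beta)}.
\]
Finally, $\Gamma(1+\beta)^2\le\Gamma(1+2\beta)$. The normalized weight therefore has lag at most $2\pi^2\beta^2/\cos(\pi/20)<20\beta^2$.
\end{proof}

\section{Conclusion}

In dimension $d\ge3$, the weights that give a dissipation law for all solutions and all interface widths are exactly those with a positive definite kernel. They are the same for the Allen--Cahn and Cahn--Hilliard models, they depend only on $\alpha$, and they are generated by the factorization \eqref{eq:fact}. This class is strictly larger than the one given by \eqref{eq:QTY} for every $\alpha$, and it reduces the least time lag from $1-\alpha$ to the order $(1-\alpha)^2$.

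Two questions remain open. For $d\le2$ the criterion is sufficient, but we do not know whether it is necessary. Four unit vectors in the plane with sum zero always form opposite pairs, so Lemma \ref{lem:freq} has no direct analogue there. We also do not determine the dissipative weights for one fixed value of $\varepsilon$, which may form a larger class.

\end{document}
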